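\documentclass[aps,prd,10pt,nofootinbib,twocolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Eq}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\az}{\alpha_0}
\newcommand{\Eh}{E_*^{(1/2)}}

\begin{document}

\title{Bound systems in multiscale theories and constraints from the double pulsar and hydrogen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-body bound systems in the multiscale theory with $q$-derivatives. We use the rule for physical energies that led to the Lamb-shift bounds on the characteristic energy scale, $E_*>35\,{\rm MeV}$ in general and $E_*>450\GeV$ for the fractional exponent $\az=1/2$. This rule leaves orbits unchanged but speeds up the motion along them, by a factor that we bound from below without any expansion. (i) Timing of the double pulsar gives $E_*>3\times10^{55}\GeV$ for all $0<\az\leq0.9999$, and $E_*>3\times10^{57}\GeV$ for $\az=1/2$. These limits hold for each scale of a polynomial measure, and a logarithmic oscillation cannot cancel the effect if the measure weight is positive. The strongest earlier figures, $10^{33}\GeV$ and $10^{55}\GeV$, come from vacuum Cherenkov radiation, which we show not to occur in this theory. (ii) If the rule is changed so as to exempt macroscopic bodies, the ratio of two hydrogen lines still gives $E_*>3\times10^{5}\GeV$ for $\az\leq0.9$ and $E_*>2\times10^{15}\GeV$ for $\az=1/2$.
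\end{abstract}


\maketitle


\section{Introduction and summary\\ of the results}

\subsection{Multiscale spacetimes and their scales}

Many approaches to quantum gravity predict that the dimension of spacetime depends on the scale at which it is probed \cite{Car17}. Multifractional theories build this property into the measure and the derivatives of the action \cite{frc2,rev17,rev21}. In the simplest case, the time direction is described by an exponent $0<\az<1$ and an energy $E_*$. In units $\hbar=c=1$, the associated time and length are $t_*=\ell_*=1/E_*$. The construction presupposes that $E_*$ does not exceed the Planck mass $m_{\rm Pl}\approx1.2\times10^{19}\GeV$.

Calcagni, Nardelli and Rodr\'iguez-Fern\'andez formulated the Standard Model in two of these theories, with weighted derivatives and with $q$-derivatives \cite{CNR,CNR2}. Their best limit on the second theory, which is the subject of this paper, came from the Lamb shift:
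\be\label{old1}
E_*>35\,{\rm MeV}\,,\qquad \Eh>450\GeV\,.
\ee
The first bound is called absolute, because it is minimized over $\az$. The superscript on the second denotes the choice $\az=1/2$.

Later limits on this theory from particle decays are weaker \cite{ACM}. Much larger numbers have been drawn from its dispersion relation, which is still being studied \cite{Ara26}. Gamma-ray bursts (GRBs) give $E_*>10^{14}$--$10^{17}\GeV$ and $\Eh>10^{32}\GeV$ \cite{Cal16,Cal17}. An estimate based on vacuum Cherenkov radiation by cosmic rays gives \cite{rev17,Cal17,rev21}
\be\label{old2}
E_*>10^{33}\GeV\,,\qquad \Eh>10^{55}\GeV\,.
\ee
These are the strongest figures in the reviews \cite{Cal17,rev21}, and we know of no later improvement.

\subsection{Goals and results}

The correction behind \Eq{old1} is governed by the binding energy of the whole atom, $3.4\,{\rm eV}$. Our first goal is to apply the same rule to a two-body system bound by $10^{51}\GeV$, the double pulsar PSR J0737$-$3039A/B. A combination of its timing parameters equals 1 in general relativity, whatever the masses, and exceeds 1 in the multiscale theory. Its measured value implies
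\be\label{new1}
E_*>3\times10^{55}\GeV\,,\qquad \Eh>3\times10^{57}\GeV\,.
\ee
The absolute bound covers $0<\az\leq0.9999$ and exceeds the one in \Eq{old2} by more than twenty orders of magnitude. We do not assume that the multiscale correction is small, and we also treat measures with several scales or with a logarithmic oscillation.

The second goal is a limit that involves only atoms, in case the rule is thought to fail for large bodies. From the $1S$-$2S$ and $2S$-$6P$ lines of hydrogen we find, for $0<\az\leq0.9$,
\be\label{new2}
E_*>3\times10^{5}\GeV\,,\qquad \Eh>2\times10^{15}\GeV\,.
\ee
This improves \Eq{old1} by about seven and twelve orders of magnitude, with the same rule and the same atom.

The third goal is to settle the status of \Eq{old2}. We show that the amplitude for vacuum Cherenkov radiation vanishes. Without \Eq{old2}, the published bounds leave room for $E_*\leq m_{\rm Pl}$ at small $\az$, and \Eq{new1} closes this window.

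Like the earlier limits, ours depend on the rules that relate the theory to measurements. These are stated in Sec.~\ref{rules}. We claim no new limit on the theory with weighted derivatives.

\subsection{Comparison with other deformations of kinematics}

The idea that celestial orbits amplify a deformation of quantum kinematics is not new. Benczik \emph{et al.}\ used the perihelion of Mercury to place a minimal length far below the Planck length \cite{Ben02}. In doubly special relativity, the growth of nonlinear effects with the total energy is known as the soccer-ball problem \cite{Hos14}, and one remedy is to let the deformation scale grow with the number of constituents \cite{MS03}. It is also known in that setting that conservation laws are linear in suitable auxiliary momenta \cite{JV03} and that forbidden reactions remain forbidden \cite{HHM04}. Section \ref{cher} transfers this last observation to $q$-derivatives.

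The new elements here are the exact inequalities for multiscale measures and the bounds that follow from them. The pulsar observable is a rearrangement of the Shapiro-shape test of general relativity \cite{Kra06}. All data are taken from the literature.

\subsection{Outline}

Section \ref{rev} recalls the measure and the rules for observables. In Sec.~\ref{freq}, we compute the frequencies of a bound system. The double pulsar, hydrogen and Cherenkov radiation are treated in Sec.~\ref{phys}. Section \ref{disc} compares the bounds and discusses their scope.


\section{Review of the theory with \texorpdfstring{$q$}{q}-derivatives}\label{rev}

\subsection{Measure}

The action is that of the Standard Model and general relativity, with each coordinate $x^\mu$ replaced by a fixed odd function $q^\mu(x^\mu)$ \cite{frc11,CNR}. We will measure no lengths, so only $q(t):=q^0(t)$ is needed. As in \cite{CNR}, the weight $v=\rmd q/\rmd t$ is required to be positive. The energy conjugate to $q$ is
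\be\label{pq}
p(E)=\frac{1}{q(1/E)}\,.
\ee
For $E>0$, define $U$ and $V$ by
\be\label{UV}
q(1/E)=\frac{1+U(E)}{E}\,,\qquad v(1/E)=1+V(E)\,.
\ee
Then $p=E/(1+U)$. We consider three types of measure.

(a) The \emph{binomial} measure has
\be\label{bino}
U=u(E):=\frac{1}{\az}\left(\frac{E}{E_*}\right)^{1-\az},\qquad V=\az u\,.
\ee

(b) A \emph{polynomial} measure is obtained by summing finitely many terms \Eq{bino}, each with its own exponent and scale.

(c) The measure with one \emph{logarithmic oscillation} \cite{Cal16} has
\ba
U&=&u\,(1+A\cos\theta)\,,\label{oscU}\\
V&=&u\,[\az+A(\az\cos\theta-\omega\sin\theta)]\,.\label{oscV}
\ea
Here $\theta=\omega\ln t+{\rm const}$ is evaluated at $t=1/E$, $A\geq0$, and
\be
\omega=\lambda\az\,,\qquad \lambda=\frac{2\pi}{\ln N}\,,\qquad N=2,3,\dots\,.
\ee

Since $v>0$, the function $p$ is increasing. We denote its inverse by $f=p^{-1}$. Both functions are odd.

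\subsection{Pictures and rules for observables}\label{rules}

The description in terms of $q$ and $p$ is called the integer picture, and we mark its quantities with a tilde. Measurements are postulated to take place in the fractional picture, whose variables are $t$ and $E$. Reference \cite{CNR} uses the following rules (see Secs.~V\,B--V\,D and the Note added there).
\begin{itemize}
\item[(R1)] Spectra and amplitudes are computed in the integer picture, where they are the ordinary ones.
\item[(R2)] A level $\tilde E_a$ of an isolated system has physical energy $E_a=f(\tilde E_a)$. The frequency observed between two levels is $E_a-E_b$.
\item[(R3)] A lifetime or travel time $\tilde\tau$ is observed as $\tau$, where $q(\tau)=\tilde\tau$. Dimensionless parameters are not converted.
\end{itemize}

Three comments on (R2) are needed. First, it is a postulate and does not follow from the action. One could instead convert the beat period of two levels with (R3), and obtain the frequency $f(\tilde E_a-\tilde E_b)$. The literature does not do so. The Lamb-shift correction in \cite{CNR} is controlled by the level energy rather than by the splitting. The group velocity $\rmd E/\rmd k$ behind the astrophysical limits \cite{Cal16,rev17} is the limit of $(E_a-E_b)/(k_a-k_b)$. Thus \Eq{old1}, \Eq{old2} and the GRB bounds all rest on (R2).

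Second, $f$ is the same for every system. It is fixed by the spacetime measure through \Eq{pq}, which makes no reference to the composition of a state, and it is already applied to a composite system in \cite{CNR}. This universality is essential for \Eq{new1}. We relax it in Sec.~\ref{disc}.

Third, a nonlinear $f$ requires a choice of zero for the energy. We follow \cite{CNR} and count levels from the dissociation threshold. Including the rest masses will only strengthen \Eq{new1}.


\section{Frequencies of bound systems}\label{freq}

\subsection{Slope of the energy map}

Differentiating \Eq{pq} gives $\rmd p/\rmd E=(1+V)/(1+U)^2$. From the identity
\[
(1+U)^2=(1+V)(1+2U-V)+(U-V)^2
\]
and from $1+V>0$, it follows that
\be\label{slope}
f'(\tilde E)=1+2U-V+\frac{(U-V)^2}{1+V}\geq 1+2U-V\,.
\ee
The right-hand side is evaluated at $|E|=|f(\tilde E)|$. For the binomial measure,\footnote{At first order, this reproduces the size of the Lamb-shift correction in \cite{CNR}. The sign differs because the expansion of $p$ written there is the one for $E>0$. The limits \Eq{old1} do not depend on that sign.}
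\be\label{slopeb}
f'\geq1+(2-\az)\,u\,.
\ee
This holds at all energies, including $|E|\gg E_*$. For a polynomial measure, the last term is replaced by a sum of such terms.

\subsection{Logarithmic oscillations}

When $t\to0$, $u$ diverges while $\theta$ runs through infinitely many periods. Hence $v>0$ requires the square bracket in \Eq{oscV} to be nonnegative for all $\theta$. This means
\be\label{pos}
A\leq\frac{\az}{\sqrt{\az^2+\omega^2}}=\frac{1}{\sqrt{1+\lambda^2}}\,.
\ee
In particular, $0<U<2u$. Equations \Eq{oscU} and \Eq{oscV} give
\ba
\frac{2U-V}{u}&=&2-\az+A[(2-\az)\cos\theta+\omega\sin\theta]\nonumber\\
&\geq&(2-\az)\left(1-\sqrt{\frac{1+r^2\lambda^2}{1+\lambda^2}}\right),
\ea
where $r=\az/(2-\az)<1$. Using $1-\sqrt{1-y}\geq y/2$ and $1-r^2=4(1-\az)/(2-\az)^2$, we obtain
\be\label{slopeo}
f'\geq1+\frac{2\lambda^2}{1+\lambda^2}\,\frac{1-\az}{2-\az}\,u\,.
\ee
The coefficient of $u$ is positive. Fine tuning of the oscillation has been proposed as a way to suppress multiscale effects \cite{Cal16}. Equation \Eq{slopeo} shows that no amplitude and phase compatible with $v>0$ can remove the correction to $f'$.

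\subsection{Classical limit}

Let $\tilde H$ be the integer-picture Hamiltonian of the relative motion. By (R2), a matrix element between the levels $a$ and $b$ oscillates at the frequency $f(\tilde E_a)-f(\tilde E_b)$. The observed evolution is therefore generated by $f(\tilde H)$. In the classical limit, a phase-space variable $z$ obeys
\be
\dot z=\{z,f(\tilde H)\}=f'(\tilde H)\,\{z,\tilde H\}\,.
\ee
Since $\tilde H$ is conserved, the solution is $z(t)=\tilde z(f't)$, where $\tilde z$ is the ordinary one. The orbit is unchanged, and each of its frequencies is multiplied by the same factor:
\be\label{resc}
\Omega=f'(\tilde E)\,\tilde\Omega\,.
\ee
One reaches the same result by expanding $f(\tilde E+\tilde\Omega)-f(\tilde E)$. For the double pulsar, the expansion parameter $\tilde\Omega/|\tilde E|$ is below $10^{-78}$.

\subsection{Absolute bounds}

Each test below ends with an inequality $c(\az)\,u(|E|)<\delta$, where $c>0$, $\delta$ is an experimental tolerance, and $|E|$ exceeds a known energy $W$. By \Eq{bino},
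\be\label{master}
E_*>W\left[\frac{c(\az)}{\az\delta}\right]^{\frac{1}{1-\az}}.
\ee
The minimum over $\az$ can be bounded analytically. Suppose that $c\geq c_0\rme^{-b\az}$ on some interval of $\az$, and that a number $\Lambda>\rme^b$ satisfies
\be\label{crit}
\delta\,\Lambda\leq\rme\,c_0\,(\ln\Lambda-b)\,.
\ee
Since $\az\rme^{-\az y}\leq1/(\rme y)$ for $y>0$, we have
\[
\frac{\az\delta\,\Lambda^{1-\az}}{c}\leq\frac{\delta\,\Lambda}{c_0}\,\az\,\rme^{-\az(\ln\Lambda-b)}\leq1\,.
\]
Therefore $E_*>\Lambda W$ on the whole interval.


\section{Physics of the theory with \texorpdfstring{$q$}{q}-derivatives}\label{phys}

\subsection{Double pulsar}

\subsubsection{Observable}

Both neutron stars in PSR J0737$-$3039A/B have been timed as pulsars. The timing gives the orbital period $P_b=2\pi/\Omega$, the eccentricity $e$ and the rate $\dot\varpi$ of periastron advance. It also gives the sine $s$ of the inclination, and the light-travel times $x_A$ and $x_B$ across the two projected semimajor axes.

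In the integer picture, the orbit is that of general relativity. Let $M$ be the total mass and $a$ the semimajor axis of the relative orbit. At leading post-Newtonian order \cite{DD},
\ba
&&\tilde\Omega^2a^3=GM\,,\qquad \tilde x_A+\tilde x_B=as\,,\label{kep}\\
&&K:=\frac{\dot\varpi}{\Omega}=\frac{3GM}{a(1-e^2)}\,.\label{peri}
\ea
The ratio $K$ is the same in both pictures by \Eq{resc}, and so are $e$ and $s$. Define
\be\label{kappa}
\beta:=\sqrt{\frac{K(1-e^2)}{3}}\,,\qquad \kappa:=\frac{\Omega\,(x_A+x_B)}{s\beta}\,.
\ee
Both are built from measured quantities only. Equations \Eq{kep} and \Eq{peri} give $\beta^2=GM/a$ and $\beta=\tilde\Omega a$, so that
\be\label{kth}
\kappa=f'(\tilde E)\,\frac{x_A+x_B}{\tilde x_A+\tilde x_B}\,.
\ee
In ordinary spacetime $\kappa=1$. No choice of the masses or of $G$ can absorb a deviation. A rescaling of the unit of time also cancels in $\kappa$.

\subsubsection{Data}

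We take $x_B$ from \cite{Kra06} and the other parameters from \cite{Kra21}. Errors are shown only where they could matter:
\ba
&&P_b=0.10225156\,{\rm d}\,,\qquad \dot\varpi=16.89932^\circ/{\rm yr}\,,\nonumber\\
&&e=0.087777\,,\qquad s=0.99994(1)\,,\\
&&x_A=1.415029\,{\rm s}\,,\qquad x_B=1.5161(16)\,{\rm s}\,.\nonumber
\ea
Then $\Omega=7.11207\times10^{-4}\,{\rm s}^{-1}$, $K=1.314155\times10^{-5}$, $\beta=2.08489\times10^{-3}$, and
\be\label{kexp}
\kappa=0.99994(55)\,.
\ee
Higher post-Newtonian and spin-orbit terms change $\kappa$ by a few parts in $10^5$ \cite{DS88,Kra21}. Aberration changes $x_B$ by about one part in $10^4$ \cite{Kra06}. We adopt
\be\label{dP}
\kappa<1+\delta\,,\qquad \delta=2\times10^{-3}\,,
\ee
which covers the $3\sigma$ range of \Eq{kexp} and leaves a further $4\times10^{-4}$ for these effects.

The binding energy is $|\tilde E|=\mu\beta^2/2$, where $\mu=M\tilde x_A\tilde x_B/(\tilde x_A+\tilde x_B)^2$ is the reduced mass. Since $GM=\beta^2a$,
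\be\label{bind}
|\tilde E|=\frac{\beta^4}{2Gs}\,\frac{\tilde x_A\tilde x_B}{\tilde x_A+\tilde x_B}\,.
\ee
This increases with $\tilde x_A$ and $\tilde x_B$. All our measures have $U>0$, so that $\tilde x_j>x_j$ for $j=A,B$, and $|E|>|\tilde E|$. Inserting the measured $x_j$ in \Eq{bind} thus gives a lower limit on $|E|$. One finds $M=2.587M_\odot$, $\mu=0.646M_\odot$ and $\mu\beta^2/2=1.57\times10^{51}\GeV$. Rounding down,
\be\label{WP}
|E|>W=1.5\times10^{51}\GeV\,.
\ee

\subsubsection{Binomial and polynomial measures}

The conversion of the travel times in \Eq{kth} works against the factor $f'$, so we must bound it. Write $u=u(|E|)$. Since $x_jW>10^{75}$,
\be\label{rho}
u(1/x_j)<\rho\,u\,,\qquad \rho:=10^{-75(1-\az)}\,.
\ee
Rule (R3) gives $\tilde x_j<x_j(1+\rho u)$. Combining \Eq{slopeb}, \Eq{kth} and \Eq{dP},
\be\label{chain}
1+\delta>\kappa>\frac{1+(2-\az)u}{1+\rho u}\,.
\ee
This is $c\,u<\delta$ with
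\be\label{cP}
c(\az)=2-\az-(1+\delta)\rho\,.
\ee

For $\az\leq0.9$, one has $\rho<4\times10^{-8}$ and $2-\az\geq2^{1-\az}$. We can therefore take $c_0=1.99$ and $b=\ln2$. Condition \Eq{crit} holds with $\Lambda=2.5\times10^4$, its two sides being $50$ and $51.0$.

For $0.9<\az\leq0.9999$, the decreasing function $c$ is at least $c(0.9999)>0.015$. The bracket in \Eq{master} then exceeds $7$ and its exponent exceeds $10$, so that $E_*/W>7^{10}>\Lambda$.

In both ranges, $E_*>\Lambda W>3\times10^{55}\GeV$.\footnote{The prefactor $1/\az$ in \Eq{bino} is sometimes replaced by $1/\Gamma(1+\az)$. With that normalization, the absolute bound is $E_*>10^{54}\GeV$.} For $\az=1/2$, Eq.~\Eq{master} gives
\be
\Eh>2.2\times10^{6}\,W>3\times10^{57}\GeV\,.
\ee
This establishes \Eq{new1}. Some gap below $\az=1$ is unavoidable. At that value, $q=2t$ is a mere change of units and $\kappa=1$ for any $E_*$.

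For a polynomial measure, the numerator and denominator of \Eq{chain} contain sums, and one gets $\sum_nc(\alpha_n)u_n<\delta$. If all exponents $\alpha_n$ lie in $(0,0.9999]$, every term is positive and hence smaller than $\delta$. Thus \Eq{new1} applies to each scale separately. The result is not an artifact of keeping only one scale.

If the rest masses are included in $\tilde E$, the same argument holds with $W=2.8\times10^{57}\GeV$. The bounds become $E_*>7\times10^{61}\GeV$ and $\Eh>6\times10^{63}\GeV$.

\subsubsection{Oscillating measure}

Now we use \Eq{slopeo} in place of \Eq{slopeb}. Since $U<2u$, we also replace $\rho$ by $2\rho$. The result is
\be
c(\az)=\frac{2\lambda^2}{1+\lambda^2}\,\frac{1-\az}{2-\az}-2(1+\delta)\rho\,.
\ee
Take $N\leq10^3$, for which $2\lambda^2/(1+\lambda^2)>0.905$, and $\az\leq0.9$, for which $1-\az\geq\rme^{-2.56\az}$. We can set $c_0=0.45$ and $b=2.56$. Condition \Eq{crit} holds with $\Lambda=3\times10^3$, its two sides being $6$ and $6.66$. Also, $c(1/2)>0.3$. Hence
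\be\label{new3}
E_*>4\times10^{54}\GeV\,,\qquad \Eh>10^{56}\GeV\,,
\ee
for every phase and every amplitude allowed by \Eq{pos}.


\subsection{Hydrogen}

We return to the binomial measure, with energies counted from the ionization threshold. A single optical line cannot give a bound, because its shift can be absorbed in the Rydberg constant. We therefore use a ratio of two lines.

Let $w_n=|\tilde E_n|$, with $n=1,2,6$, be the binding energies of the $1S$, $2S$ and $6P$ levels, including all the corrections of quantum electrodynamics. The physical binding energies are
\be
|E_n|=w_n(1+u_n)\,,\qquad u_n:=u(|E_n|)\,.
\ee
Denote the two line frequencies by $\nu_{12}$ and $\nu_{26}$. By (R2),
\be\label{RH}
{\cal R}:=\frac{\nu_{26}}{\nu_{12}}\,\frac{w_1-w_2}{w_2-w_6}=\frac{1+(9u_2-u_6)/8}{1+(4u_1-u_2)/3}\,.
\ee
We used the Bohr ratios $w_1:w_2:w_6=36:9:1$ only in the coefficients of the $u_n$, where their error of order $10^{-5}$ is harmless.

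Since $u_2<u_1$, one has $|E_2/E_1|<1/4$. Thus $u_2<\zeta u_1$ with $\zeta=4^{\az-1}$. Dropping $u_6>0$ as well,
\be\label{RH2}
{\cal R}<\frac{1+9\zeta u_1/8}{1+(4-\zeta)u_1/3}\,.
\ee

Maisenbacher \emph{et al.}\ measured the $2S$-$6P$ centroid and compared it with the Standard Model \cite{Mai26}:
\ba
\nu_{26}&=&730\,690\,248\,610.79(48)\,{\rm kHz}\,,\\
\nu_{26}^{\rm SM}&=&730\,690\,248\,610.79(23)\,{\rm kHz}\,.
\ea
Their prediction fixes the Rydberg constant with the measured $\nu_{12}$ \cite{Par11}. The ratio $\nu_{26}/\nu_{26}^{\rm SM}$ is therefore ${\cal R}$, and ${\cal R}-1=(0.0\pm7.3)\times10^{-13}$. They note that a recent evaluation of the two-photon self-energy would move the prediction by about one standard deviation. We allow four, and take
\be\label{dH}
{\cal R}>1-\delta_{\rm H}\,,\qquad \delta_{\rm H}=3\times10^{-12}\,.
\ee

The prediction also uses the proton radius $r_p$ from muonic hydrogen \cite{Ant13}, which is itself affected by (R2). This feedback is negligible. The muonic $n=2$ levels are bound by $0.63\,{\rm keV}$, so their splitting changes by a fraction of at most about $10^2u_1$. The size term is $3.7\,{\rm meV}$ out of $202\,{\rm meV}$, so $\ln r_p$ changes by at most about $3\times10^3u_1$. The error budget of \cite{Mai26} gives $|\partial\ln\nu_{26}^{\rm SM}/\partial\ln r_p|\approx4\times10^{-10}$. The effect on ${\cal R}$ is of order $10^{-6}u_1$ at most.

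Equations \Eq{RH2} and \Eq{dH} imply $c\,u_1<\delta_{\rm H}$, with
\be
c(\az)=\frac43-\frac{35}{24}\,4^{\az-1}-\frac43\,\delta_{\rm H}\,.
\ee
The energy $|E_1|$ exceeds the sum of the two transition energies, so we can take $W=13.2\,{\rm eV}$.

The function $c$ is concave, with $c(0)=0.969$ and $c(0.9)=0.0638$. It lies above the convex function $0.96\,\rme^{-3.03\az}$ at both ends of $[0,0.9]$, and hence throughout. Condition \Eq{crit} holds with $\Lambda=2.4\times10^{13}$, its two sides being $72$ and $72.5$. This gives $E_*>3\times10^5\GeV$. For $\az=1/2$, one has $c=0.604$ and \Eq{master} gives $\Eh>2\times10^{15}\GeV$. This establishes \Eq{new2}.


\subsection{Vacuum Cherenkov radiation}\label{cher}

The estimate \Eq{old2} assumes that a proton radiates when its group velocity exceeds that of light. This criterion follows from conservation of the physical momenta $k^\mu$. The action, however, is invariant under translations of $q^\mu$. Its vertices conserve the geometric momenta $p^\mu(k^\mu)$, which obey the ordinary mass-shell conditions.

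Suppose that a particle of mass $m>0$ changes its geometric momentum from $P$ to $P'$ and emits any number of quanta. Their total geometric momentum $Q\neq0$ is future directed, and timelike or null. With signature $(-,+,+,+)$, squaring $P=P'+Q$ gives
\be
0=2P'\cdot Q+Q^2\,.
\ee
This is impossible, since $P'\cdot Q<0$ and $Q^2\leq0$. The amplitude vanishes at all energies, for any invertible measure in time and space. Rules (R2) and (R3) convert the outcome of a process, but they cannot produce one that is absent under (R1).

Thus \Eq{old2} needs a conservation law that the theory does not have. If one adds that law by hand, both figures in \Eq{old2} are still below \Eq{new1}. The Cherenkov estimate would then be the larger one only for exponents somewhat above $1/2$, where both limits are far beyond $m_{\rm Pl}$.


\section{Discussion}\label{disc}

Table \ref{tab} compares our limits with the earlier ones. Under (R1)--(R3), the double pulsar excludes every $E_*\leq m_{\rm Pl}$, with a margin of 36 orders of magnitude. The size of \Eq{new1} should not be read as a probe of distances of $10^{-72}\,{\rm m}$. It shows that the theory, together with the rules used so far to test it, has no viable scale in its intended range.

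\begin{table}[ht]
\caption{Bounds on the theory with $q$-derivatives and binomial measure. Those obtained here are marked with an asterisk. The absolute bounds cover $\az\leq0.9$ for hydrogen and $\az\leq0.9999$ for the pulsar. The Cherenkov entries do not follow from (R1)--(R3).\label{tab}}
\footnotesize
\begin{tabular*}{\columnwidth}{l@{\extracolsep{\fill}}ccc}\hline\hline
Absolute & $t_*^{\rm max}$ (s) & $\ell_*^{\rm max}$ (m) & $E_*^{\rm min}$ (GeV)\\\hline
Lamb shift \cite{CNR} & $10^{-23}$ & $10^{-15}$ & $0.035$\\
Hydrogen$^*$ & $3\times10^{-30}$ & $7\times10^{-22}$ & $3\times10^{5}$\\
GRBs \cite{Cal17} & $10^{-39}$ & $10^{-30}$ & $10^{14}$\\
Cherenkov \cite{Cal17} & $10^{-57}$ & $10^{-49}$ & $10^{33}$\\
Double pulsar$^*$ & $3\times10^{-80}$ & $7\times10^{-72}$ & $3\times10^{55}$\\\hline\hline
$\az=1/2$ & $t_*^{\rm max}$ (s) & $\ell_*^{\rm max}$ (m) & $E_*^{\rm min}$ (GeV)\\\hline
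Lamb shift \cite{CNR} & $10^{-27}$ & $10^{-19}$ & $450$\\
Hydrogen$^*$ & $4\times10^{-40}$ & $10^{-31}$ & $2\times10^{15}$\\
GRBs \cite{Cal17} & $10^{-57}$ & $10^{-48}$ & $10^{32}$\\
Cherenkov \cite{Cal17} & $10^{-79}$ & $10^{-71}$ & $10^{55}$\\
Double pulsar$^*$ & $3\times10^{-82}$ & $7\times10^{-74}$ & $3\times10^{57}$\\\hline\hline
\end{tabular*}
\end{table}

One way to avoid this conclusion is to give up the universality of $f$. Suppose that a system of ${\cal N}$ constituents is assigned the scale ${\cal N}^\gamma E_*$. This modifies the theory, because \Eq{pq} would then require a different spacetime measure for each system. The double pulsar contains fewer than $4\times10^{57}$ baryons, so its absolute bound stays above $m_{\rm Pl}$ for $\gamma\leq0.6$. For $\gamma=1$, the scaling proposed in \cite{MS03}, the pulsar gives no useful limit. The hydrogen bound \Eq{new2} then survives up to the factor ${\cal N}=2$. It is weaker than the GRB limits, but it needs no assumption about an astrophysical source.

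Another way is to abandon (R2). Our derivations would then no longer apply, and neither would those of the Lamb-shift, GRB and Cherenkov limits.

Three cases lie outside our analysis. The first is a geometry that is multiscale only in space, since we have constrained the time direction and obtained $\ell_*$ by a unit conversion. The second is an oscillation that violates \Eq{pos}, including the zero-mean corrections of the stochastic view \cite{CR17}. In that case $p$ is not invertible at all energies, and (R2) would have to be reformulated. The third is the theory with weighted derivatives. Its energies and time intervals are the same in both pictures \cite{CNR}, so the effect studied here is absent and the limits of \cite{ACM} are unchanged.

The dependence on compositeness could be tested with black-hole binaries. Their binding energies near merger are about a million times larger than \Eq{WP}, and they have no evident constituent number. Such a test would require extending (R2) to dissipative motion, which we have not attempted.


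\end{document}
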